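\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{Diff}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\lev}{\operatorname{lev}}

\title{\bf $C^1$-robust homoclinic tangencies from three return maps}
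\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
A theorem of D.~Li states that a diffeomorphism with a homoclinic tangency to a saddle of effective dimension larger than one is $C^r$-approximated, for $r=1,\dots,\infty,\omega$, by diffeomorphisms with uncountably many $C^1$-robust homoclinic tangencies. We give a short proof that uses neither the Newhouse theorem nor any previous result on blenders or heterodimensional cycles. It rests on an elementary criterion involving three return maps, two that stretch an interval and one that folds it. All three are found in a single family of return maps along a cycle with a saddle-focus.

\noindent{\bf Keywords.} homoclinic tangency, saddle-focus, blender, heterodimensional cycle.

\noindent{\bf AMS subject classification.} 37C29, 37D30, 37G25.

\tableofcontents

\section{Introduction}

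A saddle periodic point has a {\em homoclinic tangency} when the stable and unstable manifolds of its orbit meet non-transversely. One such tangency is removed by a small perturbation. The invariant manifolds of a hyperbolic {\em basic} set (compact, transitive and locally maximal) may have uncountably many leaves, and it can be impossible to remove all the tangencies between them.

\begin{defi}[Robust tangencies]
A hyperbolic basic set $\Lambda$ of $f$ has {\em uncountably many $C^1$-robust homoclinic tangencies} if, for all $g$ in a $C^1$ neighborhood of $f$, the manifolds $W^u(\Lambda_g)$ and $W^s(\Lambda_g)$ of its continuation meet non-transversely along uncountably many orbits.
\end{defi}

Newhouse \cite{New} showed that unfolding a tangency on a surface gives $C^2$-robust tangencies; see \cite{PV,Rom} for higher dimensions. By Moreira \cite{Mor}, surface horseshoes never give $C^1$-robust ones. These do exist from dimension three on \cite{Sim,Asa}. Bonatti and D\'iaz \cite{BD12} found a local mechanism for them and asked for conditions under which they can be created. Li \cite{Li} gave an answer in terms of multipliers.

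\begin{defi}[Effective dimension]\label{def:eff}
Let $\lambda$ be a stable multiplier of largest modulus and $\gamma$ an unstable multiplier of smallest modulus. The saddle has {\em effective dimension larger than one} if either $\lambda\notin\R$ and $|\lambda\gamma|>1$, or $\gamma\notin\R$ and $|\lambda\gamma|<1$.
\end{defi}

These two cases regroup the three listed in \cite{Li}. Throughout, $\M$ is a closed manifold and $r=1,\dots,\infty,\omega$. For $r=\omega$ the manifold is analytic, and approximations are uniform on a complex neighborhood of it.

\begin{thm}[{\cite[Theorem 1]{Li}}]\label{thm:main}
Suppose that $f\in\diff^r(\M)$ has a homoclinic tangency to a saddle of effective dimension larger than one. Then every $C^r$ neighborhood of $f$ contains a diffeomorphism with a hyperbolic basic set that has uncountably many $C^1$-robust homoclinic tangencies.
\end{thm}

The proof in \cite{Li} develops two new classes of blenders and combines them with three substantial results: the creation of heterodimensional cycles from tangencies \cite{LLST}, the renormalization theory of such cycles \cite{LT}, and the multidimensional Newhouse theorem. The proof below uses none of these. Apart from textbook material, its only dynamical input is Sternberg's linearization theorem with parameters, which is stated in Section~\ref{sec:pert}.

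\subsection{A criterion for robust tangencies}

A {\em folding triple} (Definition~\ref{def:triple}) consists of three iterates $F_+,F_-,F_0$ of $f$, defined on parts of a box. Each is strongly hyperbolic in all directions except one, with coordinate $t$. On this coordinate $F_\pm$ act approximately as $t\mapsto\frac32t\mp\frac23$, and $F_0$ acts as a function with an interior maximum.

\begin{thm}\label{thm:triple}
A $C^1$ diffeomorphism with a folding triple has a hyperbolic basic set with uncountably many $C^1$-robust homoclinic tangencies.
\end{thm}

\subsection{From a tangency to a folding triple}

The index $\ind(O)$ of a saddle is the dimension of its unstable manifold. Saddles $O$ and $Q$ of different indices form a {\em heterodimensional cycle} if there are an orbit from $O$ to $Q$ and an orbit from $Q$ to $O$. We call $O$ a {\em focus} if one of its stable multipliers of largest modulus is not real.

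\begin{thm}\label{thm:cycle}
If $f\in\diff^r(\M)$ has a heterodimensional cycle between a focus $O$ and a saddle $Q$ with $\ind(Q)=\ind(O)+1$, then $f$ is $C^r$-approximated by diffeomorphisms with a folding triple.
\end{thm}

The next result is due to Li, Li, Shinohara and Turaev \cite{LLST}. We give a short proof of it in Section~\ref{sec:tang}.

\begin{thm}\label{thm:tang}
If $f\in\diff^r(\M)$ has a homoclinic tangency to a focus $O$ with $|\lambda\gamma|>1$, then $f$ is $C^r$-approximated by diffeomorphisms with a cycle as in Theorem~\ref{thm:cycle}.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to $f^{-1}$ exchanges the two cases of Definition~\ref{def:eff} and does not affect the conclusion. In the first case, apply Theorems~\ref{thm:tang}, \ref{thm:cycle} and~\ref{thm:triple} in this order.
\end{proof}

\begin{rem}
The paper \cite{Li} contains further results, such as a second blender homoclinically related to $O$ and the case of cycles with real central multipliers. They are not part of Theorem~\ref{thm:main}, and we do not reprove them.
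\end{rem}

\subsection{The mechanism and comparison with earlier work}

The maps $F_\pm$ generate a blender in the sense of \cite{BD96}, and $F_0$ folds its unstable leaves. The idea that a folded manifold must be tangent to a blender is due to Bonatti and D\'iaz \cite{BD12}. There and in \cite{Li}, one shows that a suitable class of folded manifolds reproduces itself under iteration. We keep track of just one number, the height of the tip of the fold. (A related device appears in the holomorphic setting in \cite{Bie}.) This singles out a stable leaf that meets the fold but is a limit of discs that miss it, so the intersection is not transverse. The argument applies to each unstable leaf, and hence uncountability needs no additional structure.

That return maps along a cycle yield blenders, under arithmetic conditions on the multipliers, was shown by Li and Turaev \cite{LT}. Near a focus these maps converge to $t\mapsto\Re(\kappa\zeta(t))$, where $\zeta$ is a fixed plane curve and $\kappa\in\C$ is arbitrary. Our observation is that this family also contains a fold. So no tangency has to be preserved or recreated, and the Newhouse theorem is not needed. In \cite{Li}, tangencies are obtained from a non-real multiplier by unfolding the cycle; see also \cite{DP,Bar} for certain cycles in dimension three.

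In the proof of Theorem~\ref{thm:tang}, the rescaling follows \cite{GST}, and the choice of the two parameters follows \cite{LLST}. The area-expansion argument of \cite{LLST} is replaced by a direct construction of the orbit from $Q$ to $O$.

Section~\ref{sec:prelim} collects two standard tools. Sections~\ref{sec:triple}, \ref{sec:cycle} and~\ref{sec:tang} prove Theorems~\ref{thm:triple}, \ref{thm:cycle} and~\ref{thm:tang}, and are independent of one another apart from Definitions~\ref{def:branch} and~\ref{def:triple}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cross maps}

We describe horseshoes in Shilnikov's cross form \cite{Shi}. Products of normed spaces carry the maximum norm. Let $\Pi=V\times W$ be a product of compact convex bodies in a chart. For $i$ in a finite set, let $F_i$ be an iterate of $f$, and let $C_i:\Pi\to\inte\Pi$ be a $C^1$ map with $\|DC_i\|<1$ such that
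\[
(\bar v,w)=C_i(v,\bar w)\quad\Longrightarrow\quad F_i(v,w)=(\bar v,\bar w).
\]
Such a passage from $(v,w)$ to $(\bar v,\bar w)$ is a {\em step of type $i$}. A sequence of consecutive steps is a {\em chain}.

\begin{lem}\label{lem:cross}
\begin{enumerate}[(i),nosep]
\item Each bi-infinite sequence of types is realized by exactly one chain. The $f$-orbits of these chains form a hyperbolic set of index $\dim W$.
\item The initial points of the infinite forward chains of type $\underline i=(i_1,i_2,\dots)$ form a local stable manifold $W^s_{\underline i}$ of this set. It is the graph of a $1$-Lipschitz $C^1$ map $V\to\inte W$. In the same way, backward chains give local unstable manifolds $W^u_{\underline i}$, which are graphs over $W$.
\item Fix $w_*\in W$. The initial points of the chains of type $(i_1,\dots,i_n)$ ending in $V\times\{w_*\}$ form the graph of a continuous map $V\to W$. These graphs converge uniformly to $W^s_{\underline i}$.
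\end{enumerate}
\end{lem}

\begin{proof}
A chain with given initial $v$ and final $w$ (with no condition at an infinite end) is a fixed point of the contraction on sequences that replaces $(v_n,w_{n-1})$ by $C_{i_n}(v_{n-1},w_n)$. After $n$ iterations of this contraction, $w_0$ depends only on the first $n$ steps, which gives (iii). Since $\|DC_i\|<1$, the cones $|dv|\leq|dw|$ and $|dw|\leq|dv|$ are strictly invariant and expanded under forward and backward steps, respectively. The rest is the Hadamard--Perron theorem \cite[Section~6.2]{KH}.
\end{proof}

\subsection{Perturbations}\label{sec:pert}

In Theorems~\ref{thm:cycle} and~\ref{thm:tang} we may assume $r=\infty$ or $\omega$. Indeed, if $r$ is finite, approximate $f$ by a $C^\infty$ diffeomorphism. Compact parts of invariant manifolds move little in $C^1$. Composing with a $C^\infty$-small diffeomorphism, supported near one point of each connecting orbit, then restores the cycle or the tangency.

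A saddle is {\em non-resonant} if no multiplier is a product of two or more multipliers, repetitions allowed. This holds if the logarithms of their moduli, taking one from each conjugate pair, are rationally independent.

\begin{thm*}[Sternberg's theorem with parameters \cite{Ste,IY}]
Let $F_\eps$ be a finite-parameter $C^\infty$ family of local diffeomorphisms, where $F_0$ has a non-resonant hyperbolic fixed point. For each finite $K$ there are local coordinates, of class $C^K$ jointly in the point and $\eps$, in which $F_\eps$ is linear for all small $\eps$.
\end{thm*}

Fix finitely many saddles on distinct orbits, and finitely many distinct homoclinic or heteroclinic orbits connecting them. The {\em local map} of a saddle is its period map. A chart is {\em adapted} if the local stable and unstable manifolds are coordinate subspaces. The derivative of the local map at the saddle then consists of two blocks. The {\em transition map} of a connecting orbit is an iterate of $f$, written in the charts, that takes a base point of this orbit in $W^u_{loc}$ to a point in $W^s_{loc}$. Let $\nu$ be the list of all the blocks and of the $2$-jets of the transition maps at their base points.

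\begin{lem}\label{lem:pert}
For $r=\infty,\omega$, the list $\nu$ can be varied freely. That is, there are a continuous family $f_\nu$ in $\diff^r(\M)$ with $f_{\nu_0}=f$ and adapted charts, both $C^5$ jointly in the point and $\nu$, such that $f_\nu$ has list $\nu$ for all $\nu$ near $\nu_0$. The coordinates of the base points do not depend on $\nu$. If the saddles of $f$ are non-resonant, the charts can be taken to linearize the local maps.
\end{lem}

For $r=\infty$ this is done with bump functions. The Appendix gives a proof that also covers $r=\omega$.

Changing the blocks while keeping the jets preserves the connecting orbits and their tangencies. We may therefore assume that the focus $O$ is non-resonant and that its local map is
\begin{equation}\label{eq:O}
T_O(x,y)=(Ax,\Gamma y),\qquad x=(\zeta,x')\in\C\times\R^{s-2},\quad y\in\R^u,\qquad Ax=(\lambda\zeta,A'x'),
\end{equation}
where $0<\arg\lambda<\pi$ and $\|A'^k\|=o(|\lambda|^k)$. We take linearizing charts to be products of balls, for norms in which $A$ and $\Gamma^{-1}$ contract. Then the orbit from $(x,\Gamma^{-k}y)$ to $(A^kx,y)$ stays in the chart.

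\section{Folding triples}\label{sec:triple}

\subsection{Branches and vertical discs}

Consider a $C^1$ chart with coordinates $(p,t,q)$, where $t$ is a scalar and $p,q$ are vectors. Assume that its range contains $\{|p|\leq1,|t|\leq4,|q|\leq1\}$, and let
\[
\Pi=\{|p|\leq1,\ |t|\leq2,\ |q|\leq1\}.
\]
The $C^1$ norm is the larger of the suprema of a map and of its derivative.

\begin{defi}[Branches]\label{def:branch}
Let $h\in C^1([-2,2])$. An iterate $F=f^n$ is an {\em $\eps$-branch over $h$} if there is a $C^1$ map $G=(G_1,G_2,G_3)$, defined near $\Pi$, such that
\[
(\bar p,\bar t,q)=G(p,t,\bar q)\ \Longrightarrow\ F(p,t,q)=(\bar p,\bar t,\bar q),
\qquad\text{and}\qquad \|G-(0,h(t),0)\|_{C^1(\Pi)}<\eps .
\]
We restrict $F$ to its {\em domain} $H=\{(p,t,G_3(p,t,\bar q)):(p,t,\bar q)\in\Pi\}$. It is a {\em first return} if $f^j(H)\cap\Pi=\emptyset$ for $0<j<n$.
\end{defi}

\begin{defi}[Folding triples]\label{def:triple}
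A {\em folding triple} consists of $\eps$-branches $F_+,F_-,F_0$ over functions $h_+,h_-,h_0$, with the same box $\Pi$ and the same $\eps\leq10^{-3}$, such that
\begin{itemize}[nosep]
\item $\|h_\pm-(\frac32t\mp\frac23)\|_{C^1}\leq10^{-2}$, and $F_\pm$ are first returns with different return times;
\item $\|h_0\|_{C^1}\leq\frac12$, and $h_0(\pm2)<h_0(0)-20\eps$.
\end{itemize}
\end{defi}

Having a folding triple is a $C^1$-open condition. Indeed, the cross form says that $(p,t,q)\mapsto(p,t,\bar q)$ maps a neighborhood of $H$ diffeomorphically onto a neighborhood of $\Pi$. This persists when $f$ is perturbed, with a $C^1$-small change of $G$. The first return property persists by compactness.

A {\em vertical disc} $S$ is the graph of a $1$-Lipschitz map $q\mapsto(p,t)$ defined for $|q|\leq1$. Its {\em level} $\lev S$ is the value of $t$ at $q=0$.

\begin{lem}\label{lem:disc}
Let $F$ be a branch of a folding triple, over $h$, and let $S\subset\Pi$ be a vertical disc. Then $F(S):=F(S\cap H)$ is a vertical disc that depends continuously on $S$. At all its points,
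\[
|p|<\eps\qquad\text{and}\qquad|t-h(\lev S)|\leq3\eps .
\]
\end{lem}

\begin{proof}
Write $S$ as $(p,t)=S(q)$. For each $\bar q$, the contraction $q\mapsto G_3(S(q),\bar q)$ has a unique fixed point $q(\bar q)$. It satisfies $|q(\bar q)|<\eps$, is $\eps$-Lipschitz in $\bar q$, and is continuous in $S$. The image $F(S)$ is the graph of $(G_1,G_2)(S(q(\bar q)),\bar q)$. Since $|h'|\leq2$, this map is $3\eps$-Lipschitz and obeys the stated bounds.
\end{proof}

\subsection{The tip of a fold. Proof of Theorem~\ref{thm:triple}}

For $F_\pm$ we can solve $\bar t=G_2(p,t,\bar q)$ for $t\in(-2,2)$ whenever $|\bar t|\leq2$. The resulting maps $(p,\bar t,\bar q)\mapsto(\bar p,t,q)$ send $\Pi$ into its interior and have derivative of norm less than $0.7$. So Lemma~\ref{lem:cross} applies with $v=p$ and $w=(t,q)$, and gives a hyperbolic set $\Lambda$.

Steps are first returns to $\Pi$ with different return times. Hence a point determines the types of its forward and backward chains, and an orbit that stays close to $\Lambda$ is the orbit of a bi-infinite chain. Thus $\Lambda$ is a basic set, a tower over the full $2$-shift. Its continuation is given by the same construction for the perturbed branches. The local unstable leaves $W^u_{\underline a}$, where $\underline a\in\{+,-\}^{\mathbb N}$, are pairwise disjoint.

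\begin{prop}\label{prop:tip}
For every $\underline a$, the disc $D=F_0(W^u_{\underline a}\cap H_0)$, where $H_0$ is the domain of $F_0$, is tangent to a local stable leaf of $\Lambda$.
\end{prop}

Theorem~\ref{thm:triple} follows. The discs $D$ are uncountably many disjoint pieces of $W^u(\Lambda)$, and each orbit is countable. Moreover, the same reasoning applies to all diffeomorphisms $C^1$-close to $f$.

\begin{proof}
The sections $W^u_{\underline a}\cap\{t=\sigma\}$, for $|\sigma|\leq2$, are vertical discs. Their images $D_\sigma\subset\Pi$ under $F_0$ form a continuous family of vertical discs whose union is $D$.

\smallskip\noindent{\em Step 1: choice of the stable leaf.}
We choose signs $i_1,i_2,\dots$ inductively. Let $\mathcal D_0=\{D_\sigma\}$, and let $\mathcal D_{n}$ consist of those discs $F_{i_n}(S)$, with $S\in\mathcal D_{n-1}$, that are contained in $\Pi$. These families are compact. Let $\tau_n$ be the largest level in $\mathcal D_n$. By Lemma~\ref{lem:disc}, $|\tau_0|\leq1$ and $\tau_0\geq h_0(0)-3\eps$.

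Suppose $|\tau_n|\leq1$. Take $i_{n+1}=+$ if $\tau_n\geq0$, and $i_{n+1}=-$ otherwise. Then $|h_{i_{n+1}}(\tau_n)|<0.9$, so the image of a disc of level $\tau_n$ lies in $\Pi$. Since $h_\pm$ are increasing, Lemma~\ref{lem:disc} gives
\begin{equation}\label{eq:tip}
|\tau_{n+1}-h_{i_{n+1}}(\tau_n)|\leq3\eps .
\end{equation}
In particular $|\tau_{n+1}|\leq1$, and the induction continues. Every $\mathcal D_n$ is non-empty, so $D$ contains the initial point of a chain of type $(i_1,\dots,i_n)$ for each $n$. By compactness there is a point $z\in D\cap W^s_{\underline i}$.

\smallskip\noindent{\em Step 2: $z$ is interior to both discs.}
We have $|p|,|q|<\eps$ at $z$, so it suffices to show that $z\notin D_{\pm2}$. Let $t_n$ be the $t$-coordinates along the chain of $z$. Then $|t_{n+1}-h_{i_{n+1}}(t_n)|\leq\eps$, and \eqref{eq:tip} gives
\[
|t_{n+1}-\tau_{n+1}|\geq1.49\,|t_n-\tau_n|-4\eps .
\]
Both sequences are bounded, so $|t_0-\tau_0|\leq9\eps$. Therefore $t_0\geq h_0(0)-12\eps$. On $D_{\pm2}$, however, $t\leq h_0(\pm2)+3\eps<h_0(0)-17\eps$.

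\smallskip\noindent{\em Step 3: the intersection is not transverse.}
Let $\Sigma_n$ be the set of initial points of the chains of type $(i_1,\dots,i_n)$ that end at $(t,q)=(\frac32,0)$. We claim that $\Sigma_n\cap D=\emptyset$. If a step ends with $|t|\leq\frac32$, it also begins with $|t|\leq\frac32$. So $|t|\leq\frac32$ along any such chain. If the chain began on $D_\sigma$, then by Lemma~\ref{lem:disc} the successive images of $D_\sigma$ would all lie in $\Pi$. The last of them would be a disc of $\mathcal D_n$ of level $\frac32>\tau_n$, a contradiction.

By Lemma~\ref{lem:cross}(iii), $\Sigma_n$ and $W^s_{\underline i}$ are graphs of continuous maps $w_n$ and $w$, with $w_n\to w$ uniformly. If the intersection at $z$ were transverse, the map $(t,q)-w(p)$ restricted to $D$ would be a local diffeomorphism vanishing at $z$. By Brouwer's theorem, $(t,q)-w_n(p)$ would then have a zero on $D$ for large $n$. This contradicts the claim.
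\end{proof}

\section{Folding triples near heterodimensional cycles}\label{sec:cycle}

\subsection{General position}

Let $O$ and $Q$ be as in Theorem~\ref{thm:cycle}. By Lemma~\ref{lem:pert} we may change their multipliers while keeping the cycle. So we assume that both are non-resonant, with local maps \eqref{eq:O} and
\[
T_Q(p,\xi)=(A_Qp,R\xi),\qquad p\in\R^{s-1},\quad\xi\in\R^{u+1}.
\]
We also assume that $R$ has a simple eigenvalue $\rho$, real or not, such that its eigenvalues other than $\rho,\bar\rho$ have larger modulus, and that
\begin{itemize}[nosep]
\item[(G0)] $\rho^N>0$ for some $N\geq1$, and $1$, $\arg\lambda/\pi$, $\log|\lambda|/\log|\rho|$ are rationally independent.
\end{itemize}
Below, $m$ is always a multiple of $N$. Then $|\rho|^mR^{-m}$ converges to the spectral projection $E$ associated with $\rho,\bar\rho$. By Kronecker's theorem, every complex number is a limit of $|\rho|^m\lambda^k$ along some sequence with $k,m\to\infty$.

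Let $T_1$ be the transition map from $Q$ to $O$, with base point $Z=(0,\xi_0)$. Let $T_2:(x,y)\mapsto(p,\xi)$ be the transition map from $O$ to $Q$, with base point $(0,y_0)$. We require three more conditions.
\begin{itemize}[nosep]
\item[(G1)] At $(0,y_0)$ the derivative $\partial\xi/\partial y$ of $T_2$ is injective, so its image is the kernel of a linear form $\ell_0$. The form $\ell=\ell_0\circ E$ is non-zero. The restriction of $\ell_0\circ\partial\xi/\partial x$ to the $\zeta$-plane is $\Re(c\zeta)$ with $c\neq0$.
\item[(G2)] The functions $p$, $t=\ell(\xi)$ and $q=y\circ T_1$ are coordinates near $Z=(0,t_0,0)$.
\end{itemize}
In these coordinates $T_1(p,t,q)=(X(p,t,q),q)$. Let $\zeta(p,t,q)$ be the $\zeta$-component of $X$, and put $\zeta(t)=\zeta(0,t,0)$. This plane curve is the projection of $W^u(Q)\cap W^s(O)$.
\begin{itemize}[nosep]
\item[(G3)] $t_0\neq0$, and each of the pairs $\zeta(t_0),\zeta'(t_0)$ and $\zeta'(t_0),\zeta''(t_0)$ is linearly independent over $\R$.
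\end{itemize}

To obtain (G1)--(G3), use Lemma~\ref{lem:pert} to change the $2$-jets, keeping the blocks and the cycle. Conditions (G1) and (G2) are open and dense in the $1$-jets. Composing $T_1$ with a map $(x,y)\mapsto(\chi(x),y)$ changes the $2$-jet of $\zeta(t)$ freely, which gives the independence in (G3). Finally, if $t_0=0$, move $Z$ slightly along the heteroclinic curve $p=q=0$.

\subsection{The limit return maps}

Let $U$ be a small product neighborhood of $Z$ in the coordinates $(p,t,q)$.

\begin{lem}\label{lem:limit}
Let $\kappa\in\C$, and let $k,m\to\infty$ with $c|\rho|^m\lambda^k\to\kappa$. Consider a compact set of $(p,t,\bar q)\in U$ on which
\[
G_\kappa(p,t,\bar q):=\bigl(0,\ \Re(\kappa\zeta(p,t,0)),\ 0\bigr)
\]
takes values in $U$. Near this set, the iterate $T_Q^mT_2T_O^kT_1$ has a cross form $(\bar p,\bar t,q)=G(p,t,\bar q)$, and $G\to G_\kappa$ in $C^1$.
\end{lem}

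\begin{proof}
Let $\pi$ be a projection of $\R^{u+1}$ onto $\ker\ell_0$. By (G1), the graph of $T_2$ is parametrized by $(x,\pi\xi)$:
\[
y=Y(x,\pi\xi),\qquad p=P(x,\pi\xi),\qquad\ell_0(\xi)=\varphi(x,\pi\xi).
\]
Here $\varphi(0)=0$ and $D\varphi(0)(x,\pi\xi)=\Re(c\zeta)+c'x'$ for some linear form $c'$. Let $\Xi(p,t,q)$ be the $\xi$-coordinate of a point of $U$, so that $\ell(\Xi)=t$. The iterate sends $(p,t,q)$ to $(\bar p,\bar t,\bar q)$ provided that
\[
q=\Gamma^{-k}Y(x,\pi\xi),\qquad\bar p=A_Q^mP(x,\pi\xi),\qquad|\rho|^m\ell_0(\xi)=|\rho|^m\varphi(x,\pi\xi),
\]
where $x=A^kX(p,t,q)$ and $\xi=R^{-m}\Xi(\bar p,\bar t,\bar q)$. Both $x$ and $\xi$ are $O(|\rho|^{-m})$ in $C^1$, so only the linear part of $\varphi$ survives in the limit. The equations therefore converge in $C^1$ to
\[
q=0,\qquad\bar p=0,\qquad\bar t=\Re(\kappa\zeta(p,t,q)).
\]
This system is triangular in $(q,\bar p,\bar t)$, with the identity on the diagonal. The implicit function theorem completes the proof.
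\end{proof}

\subsection{Choice of three maps. Proof of Theorem~\ref{thm:cycle}}

No further perturbation is needed. Take $0<\delta'\ll\delta\ll1$, and rescale by $t=t_0+\delta\hat t$, $p=\delta'\hat p$, $q=\delta'\hat q$. Let $\Pi$ be the box of Section~\ref{sec:triple} in the new coordinates. Up to a $C^1$ error $O(\delta'/\delta)$, the map $G_\kappa$ becomes $(0,h(\hat t),0)$, where
\[
h(\hat t)=\frac{\Re\bigl(\kappa\zeta(t_0+\delta\hat t)\bigr)-t_0}{\delta}.
\]
By (G3) we can prescribe $h(0)$ and $h'(0)$ through the choice of $\kappa$. Define $\kappa_\pm$ and $\kappa_0$ by
\begin{align*}
\Re(\kappa_\pm\zeta(t_0))&=t_0\mp\tfrac23\delta, & \Re(\kappa_\pm\zeta'(t_0))&=\tfrac32,\\
\Re(\kappa_0\zeta(t_0))&=t_0, & \Re(\kappa_0\zeta'(t_0))&=0 .
\end{align*}
These numbers stay bounded as $\delta\to0$. The corresponding functions satisfy, in $C^1([-2,2])$,
\[
h_\pm(\hat t)=\tfrac32\hat t\mp\tfrac23+O(\delta),\qquad
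h_0(\hat t)=\tfrac12\delta\,\Re(\kappa_0\zeta''(t_0))\,\hat t^{\,2}+o(\delta).
\]
As $t_0\neq0$, we have $\kappa_0\neq0$, and so $\Re(\kappa_0\zeta''(t_0))\neq0$ by (G3). We may assume that this number is negative. Otherwise, replace $\hat t$ by $-\hat t$ and exchange the labels $\pm$.

Fix a small $\delta$, and then $\eps$, so that $h_\pm$ and $h_0$ satisfy the inequalities of Definition~\ref{def:triple}. Next fix $\delta'$ so that the error above is less than $\eps/2$. Lemma~\ref{lem:limit} now gives $\eps$-branches over the three functions, with return times as large as we wish. In particular, the return times can be taken different.

It remains to check that they are first returns. The two periodic orbits and the two connecting orbits form a compact set $K$, in which $Z$ is isolated. As $k,m\to\infty$, the intermediate iterates of a branch lie within $O(\delta)+o(1)$ of $K\setminus\{Z\}$. For small $\delta$ they therefore miss $\Pi$. \qed

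\section{From a homoclinic tangency to a cycle}\label{sec:tang}

\subsection{The unfolding}

Let $O$ be as in Theorem~\ref{thm:tang}, with local map \eqref{eq:O}. The condition $|\lambda\gamma|>1$ means that
\[
\|\Gamma^{-k}\|=o(\beta),\qquad\text{where }\beta:=|\lambda|^k .
\]
This is all we use about the unstable multipliers.

Let $T_1:(x,y)\mapsto(\bar x,\bar y)$ be the transition map of the tangency, with $T_1(0,y^-)=(x^+,0)$. The following conditions at $(0,y^-)$ are open and dense among $2$-jets with a tangency, so by Lemma~\ref{lem:pert} we may assume them.
\begin{itemize}[nosep]
\item[(H1)] The kernel of $\partial_y\bar y$ is spanned by one vector $e$, and its image is the kernel of a linear form $\ell$ with $\ell(\partial_y^2\bar y(e,e))=2$.
\item[(H2)] The restriction of $-\ell\circ\partial_x\bar y$ to the $\zeta$-plane is $\Re(c\zeta)$ with $c\neq0$. The $\zeta$-components $\zeta^+$ of $x^+$ and $\zeta(b)$ of $b:=\partial_y\bar x\,e$ are linearly independent over $\R$.
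\end{itemize}

Write $\bar y=(\bar y_1,\bar w)$ with $\bar y_1=\ell(\bar y)$. In the family of Lemma~\ref{lem:pert}, let $\theta=\arg\lambda$ vary near its initial value $\theta_0$, translate the $2$-jet of $T_1$ by $-\mu$ in the $\bar y_1$ direction, and keep the rest of $\nu$ fixed.

By (H1), the graph of $T_1$ is parametrized by $x$, $\bar w$ and one more variable, in which $\bar y_1$ has a non-degenerate critical point. By the Morse lemma with parameters, we can choose this variable $\eta$ so that $\bar y_1-\eta^2$ depends only on $(x,\bar w)$. Thus $T_1(x,y)=(\bar x,\bar y)$ whenever
\begin{equation}\label{eq:T1}
\bar x=X(x,\eta,\bar y),\qquad y=Y(x,\eta,\bar y),\qquad\eta^2=\Phi(x,\bar y)
\end{equation}
for some small $\eta$. The functions $X,Y,\Phi$ are $C^2$ in all variables, including $(\mu,\theta)$. At the origin, for all $(\mu,\theta)$,
\begin{gather*}
X=x^+,\qquad Y=y^-,\qquad\Phi=\mu,\qquad\partial_\eta X=b,\qquad\partial_\eta Y=e,\\
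D\Phi\,(x,\bar y)=\Re(c\zeta)+c'x'+\ell(\bar y),
\end{gather*}
where $c'$ is a fixed linear form.

Take two large consecutive integers, and name them $k$ and $j=k\pm1$ in such a way that
\begin{equation}\label{eq:height}
\Delta:=\ell(\Gamma^{-j}y^-)-\ell(\Gamma^{-k}y^-)\geq0 .
\end{equation}
With the same choice of sign, let $\theta$ run over an interval $I_k$, within $O(1/k)$ of $\theta_0$, on which $\arg(c\lambda^k\zeta^+)$ sweeps an arc of fixed small length centered at $\mp\pi/2$. Put
\[
L(x)=\Re(ce^{ik\theta}\zeta),\qquad B=L(b).
\]
By (H2), $B$ is bounded away from zero on $I_k$. All estimates below hold as $k\to\infty$, uniformly in $\theta\in I_k$.

\subsection{The saddle $Q$}

We make $T_1T_O^k$ have a fixed point with $\eta=0$. By the contraction principle, the equations
\[
x_Q=A^kX_Q,\qquad\bar y_Q=\Gamma^{-k}Y_Q,\qquad\text{where }(X_Q,Y_Q)=(X,Y)(x_Q,0,\bar y_Q),
\]
have a unique small solution. This solution and its $\mu$-derivative are $O(\beta)$. Hence the remaining equation $\Phi(x_Q,\bar y_Q)=0$ determines $\mu$ as a continuous function of $\theta$, with
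\begin{equation}\label{eq:mu}
\mu=-\Re(c\lambda^k\zeta^+)+o(\beta).
\end{equation}
For this $\mu$, the point $Q=(X_Q,\bar y_Q)$ is fixed by $T_1T_O^k$.

Give the point $(X_Q+\beta p,\ \bar y_Q+\beta\Gamma^{-k}q)$ the coordinates $(p,q)$, and put $\eta=\beta t$. For a passage from $(p,q)$ to $(\bar p,\bar q)$, the arguments in \eqref{eq:T1} are $x=x_Q+\beta A^kp$ and $\bar y=\bar y_Q+\beta\Gamma^{-k}\bar q$. So \eqref{eq:T1} becomes
\begin{equation}\label{eq:resc}
\bar p=bt+o(1),\qquad q=et+o(1),\qquad t^2=L(p)+o(1),
\end{equation}
where the errors are $C^1$-small on bounded sets of $(p,t,\bar q)$. Write $p=v+\tau b$ with $v\in\ker L$. On bounded sets, \eqref{eq:resc} is equivalent to the cross form
\[
(\bar v,\tau,q)=(0,\ \bar\tau^2/B,\ e\bar\tau)+o(1).
\]
Scale the norm of $q$ so that $|e|\leq\frac12$. For any fixed $M>|B|$ and large $k$, this cross map is a contraction of the box
\[
\Pi_Q=\{|v|\leq M,\ |\tau|\leq|B|/3,\ |q|\leq M\}
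\]
into its interior. Apply Lemma~\ref{lem:cross} with $w=(\tau,q)$. It shows that $Q$ is a saddle of index $u+1$, that $W^s_{loc}(Q)$ is a $1$-Lipschitz graph over $v$, and that every infinite backward chain in $\Pi_Q$ lies in $W^u(Q)$.

\subsection{An orbit from $O$ to $Q$}

For bounded $(t,q)$, put $\bar y=\bar y_Q+\beta\Gamma^{-k}q$. The point $(X(0,\beta t,\bar y),\bar y)$ has coordinates $(p_*+bt+o(1),\,q)$, with a $C^1$-small error. Here $p_*=(X(0,0,\bar y_Q)-X_Q)/\beta$ is bounded independently of $k$ and $\theta$.

Take $M$ larger than the bound for the $v$-component of $p_*$. These points then form a graph of slope $o(1)$ over $(\tau,q)$ in $\Pi_Q$. The graph meets $W^s_{loc}(Q)$ in exactly one point, which depends continuously on $\theta$.

By \eqref{eq:T1} with $x=0$, this point lies in $W^u(O)$ if $\Phi(0,\bar y)-\beta^2t^2$ vanishes. This quantity equals $\mu+o(\beta)$, so by \eqref{eq:mu} it has opposite signs at the ends of $I_k$. Fix $\theta\in I_k$ where it is zero. We have found an orbit from $O$ to $Q$.

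For this $\theta$ we have $\mu=o(\beta)$ and $\arg(c\lambda^k\zeta^+)=\mp\pi/2+o(1)$. As $j=k\pm1$, it follows that
\begin{equation}\label{eq:j}
\Re(c\lambda^j\zeta^+)=\beta(d+o(1)),\qquad d:=|c\zeta^+|\,|\lambda|^{j-k}\sin\theta_0>0 .
\end{equation}

\subsection{An orbit from $Q$ to $O$. Proof of Theorem~\ref{thm:tang}}

The parameters are now fixed, and they tend to $(0,\theta_0)$ as $k\to\infty$. It remains to find an orbit from $Q$ to $O$. It will pass through $T_1$ infinitely often. We number the passages backwards, $i=0,1,2,\dots$, and require passage $0$ to land on $W^s_{loc}(O)$. Just before passage $i$ the orbit makes $k_i$ iterations of $T_O$, where $k_0=j$ and $k_i=k$ for $i\geq1$.

\smallskip\noindent{\em Step 1: reduction to scalar equations.}
Given a sequence with $|\eta_i|\leq2\sqrt{d\beta}$, solve
\[
x_i=A^{k_i}X_{i+1},\qquad\bar y_0=0,\qquad\bar y_{i+1}=\Gamma^{-k_i}Y_i,\qquad\text{where }(X_i,Y_i)=(X,Y)(x_i,\eta_i,\bar y_i),
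\]
by the contraction principle. Each iterate of the contraction involves finitely many $\eta_i$ in each entry, so the solution is continuous in the product topology. By \eqref{eq:T1}, it describes an orbit in $W^s(O)$ if
\begin{equation}\label{eq:scalar}
\eta_i^2=\Phi_i:=\Phi(x_i,\bar y_i)\qquad\text{for all }i\geq0 .
\end{equation}

We estimate $\Phi_i$, uniformly in $i$ and in the sequence. First, $x_i=O(\beta)$ and $\bar y_i=o(\beta)$. Hence
\[
X_i=x^++O(\sqrt\beta),\qquad Y_i=y^-+e\eta_i+O(\beta).
\]
By \eqref{eq:j} and $\mu=o(\beta)$, we get $\Phi_0=\beta(d+o(1))$.

For $i\geq1$, both $x_i-x_Q=A^k(X_{i+1}-X_Q)$ and $\bar y_i-\bar y_Q$ are $o(\beta)$. Therefore
\begin{equation}\label{eq:XY}
X_i-X_Q=b\eta_i+o(|\eta_i|+\beta),\qquad Y_i-Y_Q=e\eta_i+o(|\eta_i|+\beta).
\end{equation}
Since $\Phi(x_Q,\bar y_Q)=0$, we also have $\Phi_i=D\Phi(0)(x_i-x_Q,\bar y_i-\bar y_Q)+o(\beta^2)$. Substituting $x_i-x_Q$ from \eqref{eq:XY}, together with
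\[
\bar y_i-\bar y_Q=\Gamma^{-k_{i-1}}(y^-+e\eta_{i-1})-\Gamma^{-k}y^-+o(\beta^2),
\]
we obtain
\[
\Phi_i=\ell\bigl((\Gamma^{-k_{i-1}}-\Gamma^{-k})y^-\bigr)+\ell(\Gamma^{-k_{i-1}}e)\,\eta_{i-1}+\beta B\eta_{i+1}+o(\beta|\eta_{i+1}|+\beta^2).
\]

Replacing $\eta$ by $-\eta$ changes the signs of $b$, $e$ and $B$, so we may assume $\ell(\Gamma^{-k}e)\geq0$. Put $\eta_i=\beta t_i$ for $i\geq1$. Put $\eta_0=\pm\beta t_0$, taking the sign of $\ell(\Gamma^{-j}e)$ (either sign if this is zero). Then
\begin{equation}\label{eq:Phi}
\frac{\Phi_0}{\beta^2}=\frac{d+o(1)}{\beta},\qquad
\frac{\Phi_i}{\beta^2}=r_i(t_{i-1})+Bt_{i+1}+o(1+|t_{i+1}|)\quad(i\geq1),
\end{equation}
where
\[
r_1(t)=\frac{\Delta}{\beta^2}+\frac{|\ell(\Gamma^{-j}e)|}{\beta}\,t,\qquad
r_i(t)=at\quad(i\geq2),\qquad a:=\frac{\ell(\Gamma^{-k}e)}{\beta}=o(1).
\]
By \eqref{eq:height} and the choice of signs, all coefficients of the $r_i$ are non-negative.

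\smallskip\noindent{\em Step 2: solving the equations.}
We solve the $i$-th equation for $t_i$ as long as $t_i$ is large, and for $t_{i+1}$ afterwards. Define reference values
\[
s_0=\sqrt{d/\beta},\qquad s_i=\sqrt{r_i(s_{i-1})},
\]
and put $\delta=|B|/4$. We have $s_1=o(s_0)$. If $i\geq1$ and $s_i>\delta$, then $s_{i+1}\leq s_i\sqrt{a/\delta}=o(s_i)$. So there is a first $n\geq1$ with $s_n\leq\delta$. Let $\mathcal K$ be the set of sequences with
\[
\tfrac12s_i\leq t_i\leq2s_i\quad(i<n),\qquad t_n=0,\qquad|t_i|\leq\delta\quad(i>n).
\]
It is convex and compact in the product topology, and Step 1 applies to all its elements. Define a map $t\mapsto t'$ by
\[
t_i'=\frac{\sqrt{\Phi_i}}{\beta}\quad(i<n),\qquad t_n'=0,\qquad
t_{i+1}'=t_{i+1}+\frac{t_i^2-\Phi_i/\beta^2}{B}\quad(i\geq n).
\]
For large $k$, \eqref{eq:Phi} shows that it sends $\mathcal K$ into itself:
\begin{itemize}[nosep]
\item For $i=0$ we have $t_0'=s_0(1+o(1))$.
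\item For $1\leq i<n$ we have $r_i(t_{i-1})\in[\frac12s_i^2,2s_i^2]$. The other terms in \eqref{eq:Phi} are $o(s_i^2)$, because $s_i>\delta$ and $|t_{i+1}|\leq2s_{i+1}=o(s_i)$. So $t_i'\in[\frac12s_i,2s_i]$.
\item For $i\geq n$ we have $t_{i+1}'=(t_i^2-r_i(t_{i-1}))/B+o(1)$. If $i=n$, then $t_i=0$ and $0\leq r_i(t_{i-1})\leq2\delta^2$. If $i>n$, then $t_i^2\leq\delta^2$ and $r_i(t_{i-1})=o(1)$. In both cases $|t_{i+1}'|\leq\delta/2+o(1)$.
\end{itemize}
The map is continuous, so it has a fixed point by the Schauder--Tychonoff theorem. A fixed point solves \eqref{eq:scalar}, and thus gives an orbit in $W^s(O)$.

For $i>n$, the point $(X_{i+1},\bar y_{i+1})$ of this orbit has coordinates $p=bt_{i+1}+o(1)$ and $q=et_i+o(1)$, by \eqref{eq:XY}. These points lie in $\Pi_Q$, and consecutive ones are related by \eqref{eq:resc}. They form an infinite backward chain, so the orbit lies in $W^u(Q)$. Hence the focus $O$ and the saddle $Q$ of index $u+1$ form a heterodimensional cycle. \qed

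\appendix
\section{Perturbations in the analytic class. Proof of Lemma~\ref{lem:pert}}

We smooth bump functions with a Gaussian kernel, an idea of Broer and Tangerman \cite{BT}. Choose two finite collections of $C^\infty$ vector fields.
\begin{itemize}[nosep]
\item Each field $V_a$ is supported near one of the chosen saddles, away from the other points of the periodic orbits, and vanishes at this saddle. At each saddle, the derivatives of the fields supported there form a basis of the linear maps that preserve its stable and unstable subspaces.
\item On each connecting orbit pick one point. Each field $V_b'$ is supported near one of these points, away from all other points of the chosen orbits. At each such point, the $2$-jets of the fields supported there form a basis of the $2$-jets of vector fields.
\end{itemize}

Embed $\M$ in some $\R^n$, analytically if $r=\omega$, and extend the fields to $\R^n$ with compact support. For such a field $V$ and $\sigma\in\R$, let $V^\sigma(z)$ be the orthogonal projection to $T_z\M$ of
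\[
\int_{\R^n}V(z+\sigma w)\,e^{-\pi|w|^2}\,dw .
\]
It is smooth in $(z,\sigma)$, and $V^0=V$. For $\sigma\neq0$ the integral is an entire function of $z$. So, when $r=\omega$, the field $V^\sigma$ extends holomorphically to a complex neighborhood of $\M$ that depends only on the embedding.

Let $f_{\eps,\eps',\sigma}$ be $f$ followed by the time-one map of $\sum\eps_aV_a^\sigma+\sum\eps_b'V_b'^{\,\sigma}$. For fixed $\sigma\neq0$ this is a continuous family in $\diff^r(\M)$, and $f_{0,0,\sigma}=f$.

Near the periodic orbits $V_b'^{\,0}=0$, so $V_b'^{\,\sigma}/\sigma$ is smooth there. Hence the local maps form a smooth family with parameters $(\eps,\sigma\eps',\sigma)$. Apply to this family the stable manifold theorem or, in the non-resonant case, Sternberg's theorem. We obtain adapted (respectively, linearizing) charts, of any prescribed finite smoothness, which do not depend on $\eps'$ when $\sigma=0$.

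For $\sigma=0$, the saddles and their stable and unstable subspaces do not move. After a linear change we may therefore assume that the derivatives of the charts at the saddles are constant when $\sigma=0$. Choose the transition maps so that they pass through the supports of the $V_b'$, and take as base points the coordinates of the chosen points of $f$ in the charts at $(0,0,\sigma)$.

For $\sigma=0$, the derivative of $(\eps,\eps')\mapsto\nu$ at the origin is block triangular. The linear parts of the local maps do not depend on $\eps'$, and their derivative in $\eps$ is invertible. The derivative of the $2$-jets in $\eps'$ is also invertible. The whole derivative thus remains invertible for a small fixed $\sigma\neq0$. By the inverse function theorem, we can take $\nu$ as the parameter. \qed

\end{document}
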